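\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Second Homotopy Module of the Fano Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the surface of lines on a smooth cubic threefold. From a hyperelliptic degeneration we obtain a cell structure for the homotopy type of $F$ with the least possible number of cells, and we compute the chain complex of the universal cover. This determines $\pi_2(F)$ as a module over the integral group ring of $\pi_1(F)$, by explicit generators and relations, together with the first $k$-invariant. The module is self-dual and indecomposable of rank $27$, its coinvariants are $\Z^{110}\oplus\Z/2$, and its minimal number of generators is $111$.
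\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth cubic threefold in $\mathbb P^4$ form a smooth surface $F$, with Betti numbers $1,10,45,10,1$ \cite{CG}. Collino proved that $G=\pi_1(F)$ is a central extension of $\Z^{10}$ by $\Z/2$ (\cite{C1,C2}, see also \cite{BV}). In \cite{C3}, answering a question of Pirola, he proved that $\pi_2(F)$ contains an element of infinite order. We determine $\pi_2(F)$ completely: Theorem \ref{main} gives a presentation of it as a $\Z G$-module, and gives the $k$-invariant in $H^3(G,\pi_2(F))$. We deduce that the module needs exactly $111$ generators, which we list, that its coinvariants are $\Z^{110}\oplus \Z/2$, and that it is indecomposable (Theorems \ref{gens} and \ref{structure}). On the way we find that $F$ is homotopy equivalent to a CW complex with exactly $b_k(F)$ cells of each dimension $k$.

Some qualitative information follows from general principles. The universal cover of $F$ is finite over $\mathbb C^5$, hence Stein, hence homotopy equivalent to a bouquet of $2$-spheres. Also, up to free summands, $\pi_2$ of any closed $4$-manifold is described by the image of the fundamental class in the homology of $\pi_1$, see \cite{KPT}. We know of no earlier computation of the module $\pi_2(F)$, even up to free summands. The answer may be compared with the examples of Dimca, Papadima and Suciu \cite{DPS}, whose first nonzero higher homotopy module is free.

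Our starting point is the degeneration used in \cite{C1} to find $G$. It relates $F$ to the symmetric square of a hyperelliptic curve of genus $5$. Cell structures on symmetric products of curves and on their universal covers were given by Kallel and Salvatore \cite{KS} and by B\"okstedt and Rom\~ao \cite{BR}. In Section 2 we construct one that is adapted to the hyperelliptic pencil, and in Section 3 we compare its chain complex with a free resolution of $\Z$ over $\Z G$. The results on $\pi_2(F)$ are in the last section.

\section{A cell decomposition for the Fano surface}

\subsection{The hyperelliptic degeneration}
Let $C$ be a hyperelliptic curve of genus $5$, with involution $\iota$. We write the points of $Y=C^{(2)}$ as unordered pairs. The pairs $\{x,\iota x\}$ form a smooth rational curve $L$ with $L^2=-4$. The Abel--Jacobi map contracts $L$ and is an isomorphism elsewhere onto its image, the normal surface $W_2\subset J(C)$. Thus $W_2$ has one singular point, where it is the cone over the rational normal quartic.

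Let $\widehat Y$ be the real oriented blow-up of $Y$ along $L$. It is diffeomorphic to the complement of an open tubular neighbourhood of $L$. Its boundary $\Sigma$ is a circle bundle over $L$, and $\pi_1(\Sigma)=\Z/4$ is generated by a fibre.

The next statement is a form of the description of $F$ in \cite{C1}. We include a proof.

\begin{proposition}\label{model}
There is a map $\rho:\Sigma\to\RP^2$, surjective on fundamental groups, such that $F$ is homotopy equivalent to
\[X:=\widehat Y\cup_\rho \RP^2 .\]
\end{proposition}

\begin{proof}
We use four known facts.
\begin{enumerate}
\item $F$ embeds in the intermediate Jacobian, with class $\theta^3/3!$ \cite{CG}.
\item $J(C)$ lies in the closure of the locus of intermediate Jacobians of smooth cubic threefolds (\cite{C1}, \cite[Theorem 1.1]{CML}).
\item An effective cycle of class $\theta^3/3!$ in $J(C)$ is a translate of $\pm W_2$ \cite[Theorem 5.1]{De}.
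\item The cone over the rational normal quartic has two smoothing components. Their Milnor fibres are a disc bundle over $S^2$ and the disc bundle of $T^*\RP^2$ \cite{Pi,Wahl}.
\end{enumerate}
By (2) there is a principally polarized abelian scheme over a smooth pointed curve, with central fibre $J(C)$, which over the punctured curve comes from a family of smooth cubics. After a base change we may suppose that the cubics carry a marked line, so that the relative Fano surface embeds in the abelian scheme. Its closure is integral and flat over the curve. By (1) and (3) the central fibre is generically reduced, and its support is isomorphic to the normal surface $W_2$. By Hironaka's lemma \cite[III.9.12]{Ha} this fibre is reduced.

All smooth Fano surfaces are diffeomorphic, so $F$ is obtained by gluing to $\widehat Y$ one of the Milnor fibres $U$ in (4). Since $\chi(F)=27$ and $\chi(\widehat Y)=28-2$, we have $\chi(U)=1$. Hence $U$ is the disc bundle over $\RP^2$, and we take for $\rho$ the projection of its boundary.
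\end{proof}

The homotopy type of $X$ does not change if $\rho$ is replaced by a homotopic map.

\subsection{The curve of the regular $20$-gon}
\subsubsection{The graph $\Gamma$}
Let $\Pi\subset\mathbb C$ be the closed regular polygon with vertices $v_k=\exp(k\pi\sqrt{-1}/10)$ and sides $E_k=[v_{k-1},v_k]$. Let $c:\R/20\Z\to\partial \Pi$ be the piecewise linear parametrization with $c(k)=v_k$. Identifying opposite sides by translations gives a Riemann surface of genus $5$, on which all the vertices become one point $v$. The map $x\mapsto -x$ induces an involution with $12$ fixed points. We take this hyperelliptic curve as $C$.

Put $\varepsilon_k=(-1)^{k-1}$. For $1\le k\le10$ let $h_k$ be the image of $E_k$, oriented counterclockwise for odd $k$ and clockwise for even $k$. These loops form a bouquet $\Gamma\subset C$, and $\iota$ reverses each of them. Starting from $v_0$, the boundary of $\Pi$ reads
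\[h_1^{\varepsilon_1}\cdots h_{10}^{\varepsilon_{10}}\;h_1^{-\varepsilon_1}\cdots h_{10}^{-\varepsilon_{10}}.\]
A ninth root $\xi$ of the flat coordinate is a local coordinate at $v$, and $\iota$ acts by $\xi\mapsto-\xi$. In this coordinate $h_k$ leaves $v$ along a ray $\alpha_k$ and returns along $-\alpha_k$. The boundary word shows that the twenty equally spaced rays occur in the cyclic order
\[\alpha_1,\dots,\alpha_{10},-\alpha_1,\dots,-\alpha_{10},\]
and that the sector between $\alpha_{10}$ and $-\alpha_1$ is the corner of $\Pi$ at $v_{10}$.

\subsubsection{Normalization of $\rho$}
Near $\{v,v\}$ the curve $L$ has equation $\xi(x)+\xi(y)=0$. So the fibre $\Sigma_v$ of $\Sigma$ at this point is the circle of directions of $\xi(x)+\xi(y)$. The pairs $\{x,\iota x\}$ with $x\in\Gamma$ form a tree $T\subset L$, over which $\Sigma$ is a product $T\times\Sigma_v$.

After a homotopy we may assume that on $T\times\Sigma_v$ the map $\rho$ is the projection to $\Sigma_v$, followed by a map $\Sigma_v\to\RP^1$ of the following kind. A small arc between $-\alpha_1$ and $\alpha_{10}$ goes once around $\RP^1$, and the rest of the circle goes to the base point. We denote by $z$ the loop $\RP^1$, oriented from $-\alpha_1$ towards $\alpha_{10}$.

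\subsection{The cells}
For subsets $A,B$ of $C$ we write $A\cdot B$ for the image of $A\times B$ in $Y$. A small circle denotes an open cell. Note that $X\setminus\RP^2=Y\setminus L$.

\subsubsection{Pairs which meet $\Gamma$}
We have $(\Gamma\cdot C)\cap L=T$, and $\Gamma\cdot C\setminus L$ is the disjoint union of the following sets:
\begin{itemize}
\item the $1$-cells $e_i=v\cdot h_i^\circ$;
\item the sets $h_i^\circ\cdot h_i^\circ\setminus L$, each homeomorphic to two closed half-planes;
\item the $2$-cells $e_{ij}=h_i^\circ\cdot h_j^\circ$ for $i<j$, and $\delta=v\cdot \Pi^\circ$;
\item the $3$-cells $t_i=h_i^\circ\cdot\Pi^\circ$.
\end{itemize}
The cells have the product orientations. By the normalization of $\rho$, the closures of these sets in $X$ meet $\RP^2$ only in $\RP^1$.

\subsubsection{Pairs of interior points}
Let $S$ be the image of $\partial\Pi\times\Pi$ in $\Pi^{(2)}$, with the pairs $\{x,-x\}$ removed. Scaling identifies $\Pi^\circ\cdot\Pi^\circ\setminus L$ with $(0,1)\times S$. Let $\Phi\subset S$ be the union of
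\begin{equation}\label{Phi}
\bigl\{\{v_0,y\}: y\in\Pi,\ y\neq -v_0\bigr\}\quad\text{and}\quad
\bigl\{\{c(t),c(s)\}: s\le 0\le t,\ t-s<10\bigr\}.
\end{equation}
These are two closed half-planes with a common boundary line, so $\Phi\cong\R^2$. The complement $S\setminus\Phi$ is the quotient of
\[\bigl((0,20)\times\Pi^\circ\bigr)\cup\{(t,c(s)):0<s,t<20,\ |t-s|<10\}\]
by $(t,c(s))\sim(s,c(t))$. This is a half-space whose boundary plane is folded along a line, so $S\setminus\Phi\cong\R^3$. We obtain a $3$-cell and a $4$-cell
\[\tau=(0,1)\times\Phi,\qquad \omega=(0,1)\times(S\setminus\Phi).\]

\subsubsection{The filtration}
Let $f_0,f_1,f_2$ be the cells of $\RP^2$. Let $X^0=f_0$, and let $X^1$ be the union of $\RP^1$, the $e_i$ and the sets $h_i^\circ\cdot h_i^\circ\setminus L$. For $k\ge2$ let $X^k$ be the union of $X^{k-1}$ and the $k$-cells. These sets are closed, and $X^4=X$.

\begin{lemma}\label{skeleta}
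Up to homotopy the $X^k$ are the skeleta of a CW complex with cells
\[f_0;\qquad e_i,\ f_1;\qquad e_{ij},\ f_2,\ \delta;\qquad t_i,\ \tau;\qquad \omega .\]
If $g_i$ denotes the loop $e_i$, then $e_{ij}$, $f_2$ and $\delta$ are attached along the words
\begin{equation}\label{words}
g_izg_jg_i^{-1}g_j^{-1},\qquad z^2,\qquad
w=g_1^{\varepsilon_1}\cdots g_{10}^{\varepsilon_{10}}\,z^{-1}\,g_1^{-\varepsilon_1}\cdots g_{10}^{-\varepsilon_{10}}.
\end{equation}
\end{lemma}

\begin{proof}
The parametrizations of $e_{ij}$ and $\delta$ extend to maps into $X$ from the square and the polygon with their corners blown up. A corner is sent to the short arc of $\Sigma_v$ between the two relevant rays. For $e_{ij}$ the only corner not collapsed by $\rho$ is the one from $-\alpha_i$ to $\alpha_j$, and it gives $z$. For $\delta$ it is the corner $v_{10}$, and it gives $z^{-1}$. So $X^2$ is obtained from $X^1$ by attaching cells along \eqref{words}.

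Now let $(B,A)$ be one of the pairs $(X^1,\RP^1\cup\bigcup e_i)$, $(X^3,X^2)$, $(X^4,X^3)$. It comes from a compact subanalytic, hence triangulable, pair in $\widehat Y$, by identifications within the smaller set. So $A$ has a basis of neighbourhoods in $B$ that deformation retract onto it. Each component of $B\setminus A$ is a Euclidean space or a half-plane. Let $B_r$ be obtained from $B$ by deleting the open ball of radius $r$ in each component. The $B_r$ are a second basis of neighbourhoods of $A$, and the inclusions among them are homotopy equivalences. Interleaving the two bases shows that $A\subset B_r$ is a homotopy equivalence. For the first pair $B$ deformation retracts onto $B_r$. For the other two, $B$ is obtained from $B_r$ by attaching the stated cells.
\end{proof}

\subsection{The fundamental group}
We recover the theorem of \cite{C1,C2}, with the generators that we need.

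\begin{proposition}\label{pi1}
The group $G=\pi_1(X)$ has the presentation
\[\langle g_1,\dots,g_{10},z\mid z^2=1,\ g_izg_j=g_jg_i\ \ (i<j)\rangle .\]
The element $z$ is central of order $2$, and $H:=G/\langle z\rangle\cong\Z^{10}$.
\end{proposition}

\begin{proof}
We work in the group with this presentation. There $z=g_i^{-1}g_jg_ig_j^{-1}$ for $i<j$. For $k\geq3$, conjugation by $g_k$ sends $g_1,g_2$ to $g_1z,g_2z$, so it fixes $z=g_1^{-1}g_2g_1g_2^{-1}$. Next, $g_i^{-1}g_jg_i=zg_j$ is independent of $i<j$. Hence $g_1g_3^{-1}$ and $g_2g_3^{-1}$ commute with $g_9$ and $g_{10}$, and so with $z$. Thus $z$ is central. The group is therefore the quotient by $z^2$ of the integral Heisenberg group $\widetilde G$, in which $z$ is central of infinite order and $g_jg_i=zg_ig_j$ for $i<j$.

Reversing the order of the last ten letters of $w$ gives $w=z^{-1}z^{45}=1$. So the third relation in \eqref{words} follows from the others.
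\end{proof}

\section{Some computations over the group ring}

Let $\Lambda=\Z G$. It is a noetherian ring, so $n$ generators of $\Lambda^n$ always form a basis. Modules are left modules. We write $[\mathcal P]$ for $1$ or $0$ according as the statement $\mathcal P$ is true or false.

\subsection{A free resolution of $\Z$}
Put $V_n=\Lambda\otimes\bigwedge^n\Z^{10}$. It has the basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_n}$, where $I=\{i_1<\dots<i_n\}$. The operator $e_i\wedge{}$ is $\Lambda$-linear. Define $\Lambda$-linear maps $D:V_n\to V_{n-1}$ and $Q:V_n\to V_{n-2}$ by
\begin{align*}
De_I&=\sum_r(-1)^{r-1}(z^{n-r}g_{i_r}-1)\,e_{I\setminus\{i_r\}},\\
Qe_I&=\sum_{r<s}(-1)^{r+s-1}z^{n-1-r}g_{i_r}\,e_{I\setminus\{i_r,i_s\}} .
\end{align*}
For $i<j<k<l$ this gives
\begin{equation}\label{low}
\begin{gathered}
De_{ij}=(zg_i-1)e_j-(g_j-1)e_i,\qquad Qe_{ij}=g_i,\\
Qe_{ijk}=zg_i(e_k-e_j)+g_je_i,\\
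Qe_{ijkl}=g_i(e_{kl}-e_{jl}+e_{jk})+zg_j(e_{il}-e_{ik})+g_ke_{ij}.
\end{gathered}
\end{equation}
Let $P_n=\bigoplus_{m\geq0}V_{n-m}f_m$, where the $f_m$ are symbols and $f_{-1}=0$. Put
\begin{equation}\label{d}
\begin{aligned}
d(xf_{2m})&=(Dx)f_{2m}+(Qx)f_{2m+1}+(1+z)xf_{2m-1},\\
d(xf_{2m+1})&=-(Dx)f_{2m+1}+(z-1)xf_{2m}.
\end{aligned}
\end{equation}
We abbreviate $xf_0$ to $x$. This is an explicit instance of Wall's twisted tensor product \cite{Wall}.

\begin{proposition}\label{res}
$(P,d)$ is a free resolution of the trivial module $\Z$.
\end{proposition}

\begin{proof}
The formulas for $D$ and $Q$ make sense over $\Z\widetilde G$. There the coefficient of $e_{I\setminus\{i_r,i_s\}}$ in $D^2e_I$, for $r<s$, is $(-1)^{r+s}$ times
\begin{multline*}
(z^{n-s}g_{i_s}-1)(z^{n-1-r}g_{i_r}-1)-(z^{n-r}g_{i_r}-1)(z^{n-s}g_{i_s}-1)\\
=(z-1)z^{n-1-r}g_{i_r}.
\end{multline*}
So $D^2=(1-z)Q$. Since $1-z$ is not a zero divisor in $\Z\widetilde G$, we also get $DQ=QD$. Both identities pass to $\Lambda$, and together with $z^2=1$ they give $d^2=0$.

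Filter $P$ by exterior degree. The associated graded complex is a sum of copies of the periodic resolution of $\Lambda/(z-1)=\Z H$. The first page of the spectral sequence is therefore the Koszul complex of $g_1-1,\dots,g_{10}-1$ over $\Z H$, which resolves $\Z$.
\end{proof}

Let $K$ be the complex with cells $f_0,f_1,f_2,e_i,e_{ij}$. By Proposition \ref{pi1} its fundamental group is $G$. We lift each cell of dimension at most $2$ to the universal cover, starting from the base point and reading the words \eqref{words}. Fox calculus and \eqref{low} then identify the cellular chain complex of $\widetilde K$ with the subcomplex
\[P_2':=V_2\oplus\Lambda f_2\longrightarrow P_1\longrightarrow P_0\]
of $P$. Note that $P_2=P_2'\oplus V_1f_1$.

\subsection{The chain $\Delta$}
For $0\le k\le 10$ put
\[p_k=g_1^{\varepsilon_1}g_2^{\varepsilon_2}\cdots g_k^{\varepsilon_k},\qquad
s_k=g_{10}^{\varepsilon_{10}}g_9^{\varepsilon_9}\cdots g_{k+1}^{\varepsilon_{k+1}},\qquad u=p_{10}.\]
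For $1\le k\le10$ put
\[(a_k,b_k)=\begin{cases}(p_{k-1},s_k)&k\text{ odd},\\ (p_k,s_{k-1})&k\text{ even}.\end{cases}\]
Since $w=1$ in $G$, the initial segments of $w$ are $p_0,\dots,p_{10},s_0,\dots,s_{10}$. So in the lifted cell $\delta$ the sides $E_k$ and $E_{10+k}$ are the edges $a_ke_k$ and $b_ke_k$, and
\begin{equation}\label{ddelta}
d\delta=\sum_k w_ke_k-zuf_1,\qquad\text{where } w_k=\varepsilon_k(a_k-b_k).
\end{equation}
Define
\begin{equation}\label{Delta}
\theta_{jk}=\varepsilon_j\varepsilon_k\,b_ka_j,\qquad
\Theta=\sum_{j<k}\theta_{jk}e_{jk},\qquad
\Delta=\Theta+(1+z)uf_2\in P_2' .
\end{equation}

Counting letters gives the commutation rules
\begin{equation}\label{comm}
\begin{gathered}
a_kg_i=z^{[i<k]}g_ia_k,\qquad b_kg_i=z^{[i<k]}g_ib_k\qquad(i\ne k),\\
a_kg_k=zg_ka_k\qquad(k\text{ even}).
\end{gathered}
\end{equation}
We also have
\[a_{2l}=a_{2l+1},\quad a_{2l-1}g_{2l-1}=a_{2l}g_{2l},\quad b_{2l-1}=b_{2l},\quad b_{2l}g_{2l}=b_{2l+1}g_{2l+1},\]
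with the conventions $a_0=1$ and $b_{11}g_{11}=1$. Hence the following sums, whose indices run in $\{1,\dots,10\}$, telescope:
\begin{equation}\label{tel}
\begin{aligned}
\sum_{j<m}\varepsilon_ja_jg_j&=[m\text{ even}]\,a_mg_m,\\
\sum_{i<j<m}\varepsilon_ja_j&=[i\text{ even}]\,a_i-[m\text{ odd}]\,a_m &&(0\le i<m),\\
\sum_{k>m}\varepsilon_kb_k&=-[m\text{ odd}]\,b_m,\\
\sum_{m<k<i}\varepsilon_kb_kg_k&=[m\text{ even}]\,b_mg_m-[i\text{ odd}]\,b_ig_i&&(m<i\le11).
\end{aligned}
\end{equation}

\begin{lemma}\label{ident}
The following hold.
\begin{enumerate}
\item $D\Theta=\sum_k w_ke_k$.
\item $Q\Theta=-(2+3z)u$.
\item $Q(e_i\wedge\Theta)\in\Lambda e_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $e_m$ in $D\Theta$ is
\[\sum_{j<m}\theta_{jm}(zg_j-1)-\sum_{k>m}\theta_{mk}(g_k-1).\]
Since $a_m$ commutes with $g_k$ for $k>m$, by \eqref{tel} this equals
\[\varepsilon_m\bigl(a_m-b_m+[m\text{ even}]\,b_m(za_mg_m-g_ma_m)\bigr).\]
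By \eqref{comm} this is $w_m$.

(2) By \eqref{tel},
\[Q\Theta=-\sum_{m\text{ even}}b_ma_mg_m=-\sum_{k\text{ odd}}s_kp_k .\]
Reordering the letters gives $s_kp_k=z^{45-\binom k2}u$. For $k=1,3,5,7,9$ the exponents are $45,42,35,24,9$.

(3) We use \eqref{low}. For $m>i$ the coefficient of $e_m$ is $z$ times
\[-\sum_{j<i}\theta_{jm}g_j+\sum_{i<j<m}\theta_{jm}g_i-\sum_{k>m}\theta_{mk}g_i.\]
By \eqref{tel} this is
\[\varepsilon_mb_m\bigl(-[i\text{ even}]\,a_i+[i\text{ even}]\,a_i-[m\text{ odd}]\,a_m+[m\text{ odd}]\,a_m\bigr)g_i=0 .\]
For $m<i$ the coefficient is
\begin{multline*}
-z\sum_{j<m}\theta_{jm}g_j+\sum_{m<k<i}\theta_{mk}g_k-\sum_{k>i}\theta_{mk}g_i\\
=\varepsilon_m\bigl([m\text{ even}]\,b_m(g_ma_m-za_mg_m)+[i\text{ odd}]\,b_i(a_mg_i-g_ia_m)\bigr),
\end{multline*}
which vanishes by \eqref{comm}.
\end{proof}

\subsection{The chain complex of the universal cover}

\begin{proposition}\label{chain}
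For suitable lifts and orientations, the remaining boundaries in the cellular chain complex of $\widetilde X$ are
\begin{align*}
dt_i&=(g_i-1)\delta-e_i\wedge D\Theta,\\
d\tau&=\delta-\Delta,\\
d\omega&=\sum_i\varepsilon_i(a_i-zb_i)\,t_i+(1-z)\tau .
\end{align*}
\end{proposition}

\begin{proof}
The chain groups are $H_k(\widetilde X^k,\widetilde X^{k-1})$. For a face outside $\RP^2$, the incidence number is found by counting, with orientations, the sheets of the larger cell that abut on it.

\emph{The cells $t_i$.} Remove from $[0,1]\times\Pi$ the points $(s,y)$ with $\{h_i(s),y\}\in L$. What remains lies between an open convex set and its closure, so it is contractible and its map to $X$ lifts to $\widetilde X$. Choose the lift in which $\{0\}\times\Pi^\circ$ is $\delta$. Then $\{1\}\times\Pi^\circ$ is $g\delta$ for some $g\in G$. For $j\ne i$, the faces over $E_j$ and $E_{10+j}$ meet $\delta$ in the edges $a_je_j$ and $b_je_j$. They are therefore the translates by $a_j$ and $b_j$ of the cell $e_i\wedge e_j$. The faces over $E_i$ and $E_{10+i}$ lie in $X^1$, and the closure of $t_i$ does not meet $f_2$. Hence
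\[dt_i=(g-1)\delta-\sum_{j}w_j\,e_i\wedge e_j .\]
For $j\neq i$, the coefficient of $e_j$ in $d^2t_i$ is
\[(g-1)w_j-w_j(z^{[i<j]}g_i-1)=(g-g_i)w_j,\]
by \eqref{comm}. It must vanish, and $a_j\ne b_j$, so $g=g_i$. Lemma \ref{ident}(1) now gives the first formula.

\emph{The cell $\tau$.} By \eqref{Phi}, its faces outside $X^1\cup\RP^2$ are $\{v_0\}\times\Pi^\circ$ and the squares $E_i\times E_{10+j}$ with $1\le i<j\le10$. Let $\Omega$ be the set of $(x,y)\in\Pi\times\Pi$ with $\re(x+y)>0$ whose image in $Y$ is not in $L$. As before, $\Omega$ is contractible. Lift $\Omega\to X$ so that $\{v_0\}\times\Pi^\circ$ is $\delta$. The lift is invariant under the exchange of $x$ and $y$, because this involution has fixed points in $\Omega$. Since $\re(x+y)>0$ on $\Phi$, we obtain a lift of $\tau$ together with these faces.

Fix $i<j$, and take $y_0\in E_{10+j}^\circ$ near the initial point of $h_j$. The point $(v_0,y_0)$ lifts to the edge $b_je_j$, near its initial vertex. Move $x$ from $v_0$ along $\partial\Pi$ into $E_i^\circ$, cutting the corners by short arcs in $\Pi$. The path $(x,y_0)$ stays in $\Omega$. Let $y_0$ tend to the vertex. The image of the path in $\widehat Y$ tends to the short arc of $\Sigma_v$ from $\alpha_j$ to $\alpha_1$, followed by the path $\{x,v\}$. The arc is collapsed by $\rho$, and the second path reads the initial segment of $w$. Hence the side of the lifted square over the initial point of $h_j$ is $b_ja_ie_i$, and the square is $b_ja_ie_{ij}$.

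The orientation of this square given by the coordinates $(t,s)$ in \eqref{Phi} is $-\varepsilon_i\varepsilon_j$ times that of $e_{ij}$. So, orienting $\tau$ suitably, we have
\[d\tau=\delta-\sigma\Theta-\lambda f_2\]
with $\sigma=\pm1$ and $\lambda\in\Lambda$. By \eqref{ddelta} and Lemma \ref{ident}(1),(2), the equation $d^2\tau=0$ gives $\sigma=1$ and
\begin{equation}\label{lam}
(1+z)\lambda=2(1+z)u .
\end{equation}

\emph{The cell $\omega$.} Its faces other than $\tau$ are the twenty prisms $E_k^\circ\times\Pi^\circ$. A lift of $\omega$ extends over $c((0,20))\times\Pi^\circ$, so consecutive lifted prisms share a lift of $\delta$. The lift $\gamma t_i$, for $\gamma\in G$, runs from $\gamma\delta$ to $\gamma g_i\delta$. Thus, for a suitable lift and orientation of $\omega$, the coefficient of $t_i$ in $d\omega$ is the Fox derivative with respect to $g_i$ of the word
\[w'=g_1^{\varepsilon_1}\cdots g_{10}^{\varepsilon_{10}}\,g_1^{-\varepsilon_1}\cdots g_{10}^{-\varepsilon_{10}}.\]
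This derivative is $\varepsilon_i(a_i-zb_i)$. Let $\mu$ be the coefficient of $\tau$ in $d\omega$. The coefficient of $\delta$ in $d^2\omega$ is $w'-1+\mu$, and $w'=z$ in $G$, so $\mu=1-z$. The coefficient of $f_2$ then gives $(1-z)\lambda=0$. Adding this to \eqref{lam} we find $\lambda=(1+z)u$.
\end{proof}

\begin{theorem}\label{cells}
$F$ is homotopy equivalent to a complex obtained from $K$ by attaching ten $3$-cells and one $4$-cell. The boundaries of the $3$-cells are
\[y_i=(g_i-1)\Delta-e_i\wedge D\Theta\in P_2',\qquad 1\le i\le 10.\]
Moreover $F$ is homotopy equivalent to a CW complex with $1,10,45,10,1$ cells in dimensions $0,\dots,4$.
\end{theorem}

\begin{proof}
By Proposition \ref{chain}, the homology of $(\widetilde X^3,\widetilde K)$ is concentrated in degree $3$, where it is free on the chains $t_i-(g_i-1)\tau$. Their boundaries are the $y_i$. By the relative Hurewicz theorem these chains are represented by maps $(D^3,S^2)\to(X^3,K)$. Attaching the corresponding cells to $K$ gives a complex homotopy equivalent to $X^3$, by Whitehead's theorem. It remains to attach $\omega$.

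For the last assertion, $z$ occurs exactly once in the attaching word of $e_{12}$, so the cells $f_1$ and $e_{12}$ can be cancelled.
\end{proof}

\section{The module $\pi_2(F)$}

From now on $M=\pi_2(F)=H_2(\widetilde F)$.

\subsection{Generators and relations}
Recall that
\[P_3=V_3\oplus V_2f_1\oplus V_1f_2\oplus\Lambda f_3\]
is free of rank $176$. Let $N\subset V_3$ be the submodule spanned by the ten monomials
\begin{equation}\label{N}
e_{1,2,k}\quad(3\le k\le10),\qquad e_{1,3,4},\qquad e_{2,3,4}.
\end{equation}
Let $N'\subset P_3$ be the submodule spanned by the ten elements
\[e_i\wedge\Delta=\sum_{j<k}\varepsilon_j\varepsilon_k\,b_ka_j\;e_i\wedge e_j\wedge e_k+(1+z)u\,e_if_2 .\]

\begin{theorem}\label{main}
With $d$ given by \eqref{d}, there is an isomorphism of $\Z G$-modules
\[\pi_2(F)\;\cong\;P_3\,/\,(dP_4+N+N').\]
The $k$-invariant of $F$ in $H^3(G,\pi_2(F))$ is the class of the quotient map $P_3\to\pi_2(F)$.
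\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{key}
d(e_i\wedge\Delta)=y_i .
\end{equation}
The difference $\eta=d(e_i\wedge\Delta)-y_i$ is a cycle of $P_2$. If $i\notin\{j,k\}$, the coefficient of $e_{jk}$ in $d(e_i\wedge\Delta)$ is
\[\theta_{jk}(z^{[i<j]+[i<k]}g_i-1)=(g_i-1)\theta_{jk},\]
by \eqref{comm}. The coefficient of $f_2$ is $(1+z)u(g_i-1)=(g_i-1)(1+z)u$. Both agree with the coefficients in $y_i$. Together with Lemma \ref{ident}(3), this shows that
\[\eta=\sum_{m\ne i}\lambda_m\,e_i\wedge e_m+\mu\, e_if_1\]
for some $\lambda_m,\mu\in\Lambda$. For $m\ne i$, the coefficient of $e_m$ in $d\eta$ is $\lambda_m(z^{[i<m]}g_i-1)$. Since $g_i$ and $zg_i$ have infinite order, $\lambda_m=0$. The coefficient of $f_1$ is then $-\mu(g_i-1)$, so $\mu=0$. This proves \eqref{key}.

Next, $Q:N\to V_1$ is onto. Indeed, by \eqref{low},
\[Q(e_{1,3,4}-e_{1,2,4}+e_{1,2,3})=g_3e_1.\]
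The elements $Qe_{1,2,k}$ then give all the differences $e_k-e_2$, and $Qe_{2,3,4}$ gives $e_2$. Both modules are free of rank $10$, so $Q:N\to V_1$ is an isomorphism. Therefore
\[P_2=P_2'\oplus dN .\]
Let $Z$ and $Z'$ be the modules of cycles in $P_2$ and $P_2'$. Then $Z=Z'\oplus dN$. By Theorem \ref{cells} and \eqref{key},
\[M=Z'/dN'\cong Z/(dN+dN').\]
By Proposition \ref{res}, $d$ identifies $P_3/dP_4$ with $Z$. This gives the presentation.

The projection $r:P_2\to P_2'$ with kernel $dN$, together with the identity of $P_0$ and $P_1$, is a chain map in degrees at most $2$ from $P$ to the chains of $\widetilde F$. The $k$-invariant is the obstruction to extending it to degree $3$, namely the class of the cocycle $x\mapsto[r\,dx]\in M$. This cocycle is the quotient map.
\end{proof}

\subsection{A minimal set of generators}
Consider the ten monomials
\begin{equation}\label{B}
e_{i,9,10}\quad(1\le i\le 8),\qquad e_{7,8,9},\qquad e_{7,8,10}.
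\end{equation}

\begin{theorem}\label{gens}
The module $\pi_2(F)$ is generated by $e_{12}f_1$, the ten elements $e_if_2$, and the hundred monomials $e_{ijk}$ not listed in \eqref{N} or \eqref{B}. Its group of coinvariants is
\[\Z\otimes_{\Z G}\pi_2(F)\cong\Z^{110}\oplus\Z/2 .\]
In particular its minimal number of generators is $111$.
\end{theorem}

\begin{proof}
Let $x_i$ be the projection of $e_i\wedge\Delta$ to the span of the monomials \eqref{B}. Since $b_9=b_{10}$, we have $\theta_{j,10}=-\theta_{j,9}$ for $j\le8$. Hence
\[x_9-x_{10}=\theta_{7,8}(e_{7,8,9}-e_{7,8,10}).\]
Modulo this element, $x_i=\theta_{9,10}\,e_{i,9,10}$ for $i\le8$. Modulo all of these, $x_9=\theta_{7,8}\,e_{7,8,9}$. The $\theta_{jk}$ are units, so the $x_i$ generate the span of \eqref{B} and form a basis of it. Consequently
\begin{equation}\label{even}
(V_3\oplus V_1f_2)/(N+N')
\end{equation}
is free of rank $110$, on the listed generators other than $e_{12}f_1$.

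We claim that $e_{12}$ generates $V_2/QV_4$. For $i<j<k<l<m$, \eqref{low} gives
\[Q(e_{iklm}-e_{ijlm}+e_{ijkm}-e_{ijkl})=zg_k(e_{im}-e_{il})+g_l(e_{ik}-e_{ij}).\]
Let $i$ be $1$ or $2$. Taking $(k,l,m)=(8,9,10)$ shows that the classes of the $e_{ij}$ with $i<j\le7$ coincide. Taking $(j,k)=(3,4)$ then shows that the class of $e_{ij}$ is the same for all $j>i$. The relations $Qe_{12kl}$ become
\begin{equation}\label{ekl}
g_1e_{kl}+g_ke_{12}=0\qquad(3\le k<l).
\end{equation}
Finally $Qe_{2345}$ expresses $e_{23}$ in terms of $e_{34},e_{35},e_{45}$. This proves the claim.

The relations $dx=Dx+(Qx)f_1$ with $x\in V_4$ now show that the image of $V_2f_1$ in $M$ lies in the span of the listed generators. So does the image of $f_3$, because
\[d(e_{12}f_2)=(De_{12})f_2+g_1f_3+(1+z)e_{12}f_1 .\]

To compute the coinvariants put $g_i=z=1$. Then $D=0$, and $dP_4$ lies in $V_2f_1\oplus\Z f_3$. So the coinvariants are the direct sum of $\Z^{110}$, coming from \eqref{even}, and the abelian group with generators $e_{ij},f_3$ and relations
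\[e_{kl}-e_{jl}+e_{jk}+e_{il}-e_{ik}+e_{ij}=0,\qquad 2e_{ij}+f_3=0,\qquad 2f_3=0 .\]
This group is generated by $e_{12}$. By \eqref{ekl}, the first relation for $(i,j,k,l)=(3,4,5,6)$ gives $2e_{12}=0$. The assignment $e_{ij}\mapsto1$, $f_3\mapsto0$ defines a surjection onto $\Z/2$. So the group is $\Z/2$.
\end{proof}

\subsection{Duality and indecomposability}
The ring $\Lambda$ is free of finite rank over the central subring $\Z[g_1^{\pm2},\dots,g_{10}^{\pm2}]$. By the rank of a $\Lambda$-module we mean its rank over this subring, divided by that of $\Lambda$. The first two parts of the next theorem are formal consequences of Poincar\'e duality and the structure of $G$. We need them for the third.

\begin{theorem}\label{structure}
The module $M=\pi_2(F)$ has the following properties.
\begin{enumerate}
\item It has rank $27$, and the equivariant intersection form identifies it with the conjugate of $\Hom_\Lambda(M,\Lambda)$. As an abelian group it is free of countably infinite rank.
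\item For $k>0$, the group $\Ext^k_\Lambda(M,\Lambda)$ is $\Z$ if $k=2$ or $k=7$, and is zero otherwise.
\item It is not the direct sum of two nonzero submodules.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ acts properly and cocompactly on $\R^{10}$ by translations. Hence $H^k(G,\Lambda)=H^k_c(\R^{10})$, which is the trivial module $\Z$ for $k=10$ and zero otherwise. By Poincar\'e duality $H^k(F,\Lambda)\cong H_{4-k}(\widetilde F)$. Taking $k=0,1$, we see that $\widetilde F$ has homology only in degrees $0$ and $2$. So the rank of $M$ is $\chi(F)=27$. Moreover, for every module $A$ the universal coefficient spectral sequence is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^k(G,A)\to H^k(F,A)\to\Ext^{k-2}_\Lambda(M,A)\to H^{k+1}(G,A)\to\cdots
\end{equation}
With $A=\Lambda$ this gives (2) and the duality in (1). Since $M$ is finitely generated, its dual embeds in a free module. Hence so does $M$, and every nonzero submodule of $M$ is a free abelian group of countably infinite rank.

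We prove (3). Let $R$ be the localization of $\Q H$ at its augmentation ideal. It is a regular local ring of dimension $10$, and it is flat over $\Lambda$. Put $M_R=R\otimes_\Lambda M$. By Theorem \ref{gens}, $M_R$ is generated by $110$ elements. By (2), for $k>0$ the module $\Ext^k_R(M_R,R)$ is the residue field $\Q$ if $k=2,7$, and is zero otherwise. Suppose that $M=M'\oplus M''$, with the summands named so that $\Ext_R^7(M'_R,R)=\Q$.

We claim that $\Ext_R^2(M_R',R)\neq0$. The minimal free resolution $L_\bullet$ of $M'_R$ has length $7$. If the claim were false, its dual
\[L_0^*\to L_1^*\to\dots\to L_7^*\to\Q\to0\]
would be exact, and so would be the beginning of a free resolution of $\Q$. Comparison with the Koszul resolution would give $\operatorname{rank}L_0\ge\binom{10}{7}=120$. But $\operatorname{rank}L_0\le110$.

It follows that $\Ext^k_R(M_R'',R)=0$ for all $k>0$, so $M_R''$ is free. If it were nonzero, there would be a $\Lambda$-linear map $M\to R$ whose composite with $R\to\Q$ is nonzero. Since $H^3(G,R)=0$, the map comes from $H^2(F,R)$ by \eqref{les}, and so the composite comes from $H^2(F,\Q)$. But $H^2(F,\Q)$ is spanned by products of classes of degree one \cite{CG}, and these vanish on spheres. Hence $M_R''=0$.

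The module $(1+z)M''$ embeds in a sum of copies of $(1+z)\Lambda\cong\Z H$, and its localization is zero. So it vanishes, and $z$ acts by $-1$ on $M''$. In Tate cohomology this gives
\[\widehat H^{-1}(\langle z\rangle,M'')=M''/2M'',\]
which is infinite unless $M''=0$. On the other hand, the chains of $\widetilde F$ form a bounded complex of free $\Z\langle z\rangle$-modules, with homology $\Z$ in degree $0$ and $M$ in degree $2$. Therefore
\[\widehat H^{-1}(\langle z\rangle,M)\cong\widehat H^{-4}(\langle z\rangle,\Z)=\Z/2 .\]
We conclude that $M''=0$.
\end{proof}

\end{document}
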